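\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Modular equalities without the classification]{Modular equalities for reflection arrangements, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\u acinic, Papadima and Popescu proved that, for a complex reflection arrangement and a prime $p$, the monodromy multiplicity $e_p$ of the Milnor fiber equals the Aomoto--Betti number $\beta_p$, and they found all the non-zero values. Their proof goes through the Shephard--Todd list. We prove both results with no use of that list, or of tables. A single trace identity shows that, in rank $l\ge 3$, $\beta_p$ vanishes unless $(p,l)$ is $(2,3)$, $(3,3)$ or $(3,4)$. Elementary Hermitian geometry then identifies the arrangement as Hessian, monomial or full monomial, and explicit maps to a curve supply the required cohomology classes.
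\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sec:intro}

\subsection{Monodromy and Aomoto--Betti numbers}

Let $\A$ be a central arrangement of $n\ge 1$ hyperplanes in a complex vector space $V$, with reduced defining polynomial $Q$ and complement $M$. The scalar $\exp(2\pi\ii/n)$ acts on the {\em Milnor fiber} $F=\{Q=1\}$ as the {\em monodromy} $h$. All primitive $d$-th roots of unity have the same multiplicity as eigenvalues of $h$ on $H^1(F,\C)$, or equivalently on $H_1(F,\C)$. This multiplicity is denoted by $e_d(\A)$.

For a subspace $X$, let $\A_X$ be the set of hyperplanes of $\A$ that contain $X$. By a {\em flat} we always mean the intersection $X$ of two distinct hyperplanes of $\A$; its {\em multiplicity} is $|\A_X|$. For a prime $p$, let $Z_p(\A)\subseteq H^1(M,\FF_p)=\FF_p^{\A}$ be the kernel of the cup product with the constant function $1$. Its elements are called {\em cocycles}. By the Orlik--Solomon theorem \cite{OS} (see \cite[Lemma 3.1]{PS17}), $\eta$ is a cocycle exactly when
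\begin{equation}
\label{eq:cocycle}
\sum_{K\in\A_X}\eta_K=|\A_X|\,\eta_H \quad\text{for all flats $X$ and all $H\in\A_X$.}
\end{equation}
The {\em Aomoto--Betti number} $\beta_p(\A)=\dim Z_p(\A)-1$ counts cocycles modulo constants. Every arrangement satisfies the {\em modular bound} of Cohen--Orlik \cite{CO} and Papadima--Suciu \cite[Theorem 11.3]{PS10},
\begin{equation}
\label{eq:bound}
e_p(\A)\le\beta_p(\A).
\end{equation}

\subsection{Reflection arrangements}

A {\em reflection arrangement} is the set of mirrors of a finite complex reflection group. The {\em monomial} arrangement $\A(m,m,l)$, the {\em full monomial} arrangement $\A(m,1,l)$ and the {\em Hessian} arrangement are given, in this order, by
\begin{gather*}
\prod_{1\le i<j\le l}(z_i^m-z_j^m),\qquad z_1\cdots z_l\prod_{1\le i<j\le l}(z_i^m-z_j^m),\\
z_1z_2z_3\prod_{t^3=1}(z_1^3+z_2^3+z_3^3-3t\,z_1z_2z_3).
\end{gather*}
We identify arrangements whose essentializations are linearly isomorphic, since they have the same $e_p$ and $\beta_p$. In particular $\A(1,1,4)=\A(2,2,3)$, so nothing is lost by taking $m\ge2$ below. An {\em $r$-net} on $\A$ is a partition into $r$ non-empty classes such that, for each flat $X$, the set $\A_X$ either lies in one class or has exactly one member in every class.

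Our purpose is to give a simpler proof of the two main results of M\u acinic, Papadima and Popescu \cite{MPP}.

\begin{theorem}[\cite{MPP}]
\label{thm:a}
The equality $e_p(\A)=\beta_p(\A)$ holds for every reflection arrangement $\A$ and every prime $p$. Hence $e_p(\A)$ depends only on the intersection lattice in codimension at most $2$.
\end{theorem}

\begin{theorem}[\cite{MPP}]
\label{thm:b}
For reflection arrangements of rank at least $3$, the non-zero Aomoto--Betti numbers are precisely the following, where $m\ge2$.
\begin{enumerate}
\item $\beta_2=2$ for the Hessian arrangement.
\item $\beta_3=2$ for $\A(m,m,3)$ with $3\mid m$.
\item $\beta_3=1$ for $\A(m,m,3)$ with $3\nmid m$, for $\A(m,1,3)$ with $m\equiv1\pmod 3$, and for $\A(m,m,4)$.
\end{enumerate}
Moreover, a reflection arrangement of rank at least $3$ has a $4$-net if and only if it is the Hessian arrangement.
\end{theorem}

\subsection{A uniform vanishing theorem}

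In \cite{MPP}, the numbers $\beta_p$ are computed along the Shephard--Todd classification \cite{ST}. The fifteen exceptional groups of rank at least $3$ are handled by explicit equations for $G_{31}$, $G_{32}$ and $G_{33}$, the orbit tables of \cite{OT}, several vanishing criteria and an induction on the rank. The lower bounds for $e_p$ then come from weighted partitions, the holonomy Lie algebra and structure theorems for characteristic varieties.

We start instead from the following inequality, which restricts the prime and the rank at the same time.

\begin{theorem}
\label{thm:c}
Let $\A$ be a reflection arrangement of rank $l\ge3$ with $\beta_p(\A)\ne0$. Let $k$ be the least multiplicity of a flat $X$ such that some cocycle is non-constant on $\A_X$. Then $p\mid k$, $k\ge3$, and
\[
(k-2)(l-2)\le2 .
\]
Thus $(p,k,l)$ is one of $(2,4,3)$, $(3,3,3)$, $(3,3,4)$.
\end{theorem}

We prove this in Section \ref{sec:trace}, identify the surviving arrangements in Section \ref{sec:cases}, and compute their invariants in Section \ref{sec:pencils}. Apart from \eqref{eq:cocycle} and \eqref{eq:bound}, we quote only Schur's lemma, the list of finite rotation groups of the $2$-sphere, and the injectivity on $H^1$ of dominant morphisms.

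\subsection{Related work}

Dimca \cite{Di} and Dimca--Sticlaru \cite{DiS} determined the monodromy eigenvalues of the remaining orders, building on \cite{MPP} and on the classification. The general vanishing criteria of Bailet \cite{Ba} and Saito \cite{Sa} have connectivity hypotheses that must be checked on the given arrangement. Theorem \ref{thm:c} resembles the bound of Pereira and Yuzvinsky \cite{PY} on the number of completely reducible fibers of a pencil, but here no pencil is assumed to exist.

Several ingredients are borrowed. The identities \eqref{eq:local} and \eqref{eq:schur} are familiar from Dunkl connections \cite{CHL}, and the resulting count of flats on a mirror is classical; see \cite{OST} and \cite[\S7.3]{BP1}. The positivity used in \S\ref{ss:proofc} is the Welch bound \cite{We}, which de Borbon and Panov applied to arrangements in \cite{BP2}. The step that we believe to be new is to apply these facts to the subarrangements cut out by mod $p$ cocycles. The dimension count in Lemma \ref{lem:hesse} is the usual one for mutually unbiased bases \cite{WF}. Lemma \ref{lem:big} rests on special cases of imprimitivity theorems of Blichfeldt \cite{Bl}, which we prove directly. The linear algebra of \S\ref{ss:upper} is a shortened form of that in \cite{MPP}. The pencils of \S\ref{ss:lower} correspond to the partitions used there (see also \cite{FY,PY}), and deriving monodromy from pencils is a known method; see for instance \cite{DP}.

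\section{A trace identity}
\label{sec:trace}

In this section and the next, $G$ is a finite unitary reflection group on $V$, with arrangement $\A$ of rank $l=\dim V\ge3$.

\subsection{Projections}
\label{ss:proj}

For a subspace $X$, let $P_X$ be the orthogonal projection onto $X^\perp$. For $H\in\A$, we call $H^\perp$ a {\em root line}, and we write $s_H$ for any reflection in $G$ with mirror $H$. The number
\[
c(H,K)=\tr(P_HP_K)
\]
is the squared cosine of the angle between $H^\perp$ and $K^\perp$. Note that $s_HK=K$ if and only if $K=H$ or $c(H,K)=0$. Hence, for a flat $X\subset H$, the reflection $s_H$ permutes $\A_X$ with at most two fixed points.

\begin{lemma}
\label{lem:local}
Let $X$ be a flat, and let $\B\subseteq\A_X$ be stable under $s_H$ for all $H\in\B$. If $|\B|\ge2$, then
\begin{equation}
\label{eq:local}
\sum_{K\in\B}P_K=\frac{|\B|}{2}\,P_X .
\end{equation}
Consequently, for $H\in\B$, the sum $\sum_{K\in\B}(1-2c(H,K))$ is $0$ if $|\B|\ge2$, and $-1$ if $\B=\{H\}$.
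\end{lemma}

\begin{proof}
View the left side of \eqref{eq:local} as a self-adjoint operator on the plane $X^\perp$. For $H\in\B$ it commutes with $s_H$, so it has $H^\perp$ as an eigenline. If two of these lines are not orthogonal, the operator is scalar. Otherwise $|\B|=2$ and the operator is the identity. Taking traces gives \eqref{eq:local}. For the last claim, multiply by $P_H$ and take traces again.
\end{proof}

\subsection{Blocks}
\label{ss:blocks}

Assume that $\beta_p(\A)\ne0$. Put two hyperplanes in the same {\em block} if every cocycle takes the same value on them. There are at least two blocks, and $G$ permutes them because it preserves the system \eqref{eq:cocycle}. As $s_HH=H$, we obtain the key property: {\em each block is stable under the reflections in its own hyperplanes.}

Call a flat $X$ {\em mixed} if $\A_X$ meets more than one block. By \eqref{eq:cocycle}, the multiplicity of a mixed flat is divisible by $p$ and different from $2$. The number $k$ of Theorem \ref{thm:c} is the least such multiplicity, so $p\mid k$ and $k\ge3$.

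The group $G$ is irreducible. Otherwise $V$ is the orthogonal sum of two non-zero invariant subspaces, each root line lies in one of them, and both contain root lines. Any two root lines from different summands then define a flat of multiplicity $2$, and this leaves only one block. By Schur's lemma,
\begin{equation}
\label{eq:schur}
\sum_{H\in\A}P_H=\frac nl\,I .
\end{equation}

\subsection{Proof of Theorem \ref{thm:c}}
\label{ss:proofc}

Fix a block $S$, and set $b=|S|$ and $T=\sum_{H\in S}P_H$. Let $N$ be the number of flats $X$ with $|\A_X\cap S|=1$. Given $H\in S$ and a flat $X\subset H$, apply Lemma \ref{lem:local} to $\A_X$ and to $\A_X\cap S$, and subtract:
\[
\sum_{K\in\A_X\setminus S}\bigl(1-2c(H,K)\bigr)=
\begin{cases}1&\text{if }\A_X\cap S=\{H\},\\0&\text{otherwise.}\end{cases}
\]
Now sum over all such $H$ and $X$. Each pair $(H,K)\in S\times(\A\setminus S)$ occurs once, so \eqref{eq:schur} and $\tr T=b$ give
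\begin{equation}
\label{eq:trace}
\begin{split}
N&=b(n-b)-2\tr\Bigl(T\bigl(\tfrac nlI-T\bigr)\Bigr)\\
&=\bigl(1-\tfrac2l\bigr)\,b(n-b)+2\tr\Bigl(\bigl(T-\tfrac blI\bigr)^2\Bigr).
\end{split}
\end{equation}
The last trace is non-negative, since $T$ is self-adjoint. On the other hand, each of the $N$ flats is mixed, so it accounts for at least $k-1$ of the $b(n-b)$ pairs. Therefore
\[
1-\frac2l\ \le\ \frac{N}{b(n-b)}\ \le\ \frac1{k-1},
\]
which gives $(k-2)(l-2)\le2$. \hfill$\Box$

\medskip

If $(k,l)$ is $(4,3)$ or $(3,4)$, the two outer terms agree, and both inequalities are equalities for every block. We record what this means.

\begin{lemma}
\label{lem:equal}
If $(k,l)$ is $(4,3)$ or $(3,4)$, then $\sum_{H\in S}P_H$ is scalar for each block $S$, and each mixed flat lies on exactly $k$ hyperplanes, from $k$ different blocks.
\end{lemma}

\section{The surviving arrangements}
\label{sec:cases}

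We now recover $\A$ from the angles between its root lines. The following remark will be used twice: if $I$ is a linear combination of the orthogonal projections onto three lines in $\C^3$, then the lines are mutually orthogonal. Indeed, the lines must be independent and the coefficients non-zero, and it remains to apply the relation to a vector on each line.

\subsection{The prime $2$}

\begin{lemma}
\label{lem:hesse}
If $\beta_2(\A)\ne0$, then $\A$ is the Hessian arrangement, its blocks form a $4$-net, and $\beta_2(\A)\le2$.
\end{lemma}

\begin{proof}
Here $(k,l)=(4,3)$, so Lemma \ref{lem:equal} applies. In particular, the root lines of each block $S$ span $V$. If $H\notin S$, then $s_HS\ne S$. Otherwise $s_H$ would preserve each $K\in S$, as the only member of $S$ through $H\cap K$, and $H^\perp$ would be orthogonal to all root lines of $S$.

So, on a mixed flat $X\subset H$, the reflection $s_H$ fixes none of the other three hyperplanes. It permutes them cyclically, and has order $3$ because $s_H^3$ fixes all four. Now \eqref{eq:local} gives $1+3c(H,K)=2$. Thus $c(H,K)=\frac13$ whenever $H$ and $K$ are in different blocks. Equivalently, $P_H-\frac13I$ and $P_K-\frac13I$ are orthogonal for the trace form.

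The real span $E_S$ of the $P_H$, $H\in S$, contains $I$. It has dimension at least $3$, since projections onto independent lines are independent. The traceless parts of the $E_S$ are therefore mutually orthogonal subspaces, of dimension at least $2$, in the $8$-dimensional space of traceless Hermitian operators. There are at least four blocks, hence exactly four, and $\dim E_S=3$. By the opening remark, any three independent root lines of $S$ are orthogonal. With them as axes, $E_S$ consists of diagonal matrices, so $|S|=3$ and $n=12$.

Use these axes for one of the blocks. After rescaling the coordinates, a fourth hyperplane is $z_1+z_2+z_3=0$. The reflections of order $3$ in the coordinate planes produce from it the nine planes $z_1+\zeta z_2+\xi z_3=0$, where $\zeta^3=\xi^3=1$. Hence $\A$ is the Hessian arrangement. The blocks form a $4$-net by Lemma \ref{lem:equal}. The four values of a cocycle on the blocks have sum zero, so $\beta_2(\A)\le2$.
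\end{proof}

\subsection{Monomial groups}

For $p=3$, it will be enough to find coordinate axes that are permuted by $G$, because of the following standard fact \cite{ST}.

\begin{lemma}
\label{lem:mono}
Suppose that $G$ is irreducible and permutes the axes of an orthonormal basis. After multiplying the coordinates by scalars of modulus $1$, $\A$ becomes $\A(m,m,l)$ or $\A(m,1,l)$, with $m\ge2$.
\end{lemma}

\begin{proof}
A reflection in $G$ is either diagonal, with mirror $z_i=0$, or exchanges two axes, with mirror $z_i=\zeta z_j$ and $|\zeta|=1$. By irreducibility, the exchanges connect all the axes. Rescaling along a spanning tree, we may assume that $G$ contains the permutation matrices. Then either all or none of the coordinate hyperplanes are mirrors, and the finite set of those $\zeta$ for which $z_i=\zeta z_j$ is a mirror does not depend on $(i,j)$. The reflection in $z_2=\xi z_3$ carries $z_1=\zeta z_2$ to $z_1=\zeta\xi z_3$, so this set is the group $\mu_m$ of $m$-th roots of unity, for some $m$. If $m=1$, there can be no diagonal reflection, and $G$ is the reducible group of permutation matrices.
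\end{proof}

\subsection{The prime $3$: triple flats}

If $p=3$ and all mixed flats have multiplicity $3$, then the level sets of a non-constant cocycle form a $3$-net, by \eqref{eq:cocycle}. Conversely, numbering the classes of a $3$-net by $\FF_3$ gives a non-constant cocycle, so Section \ref{sec:trace} applies whenever $\A$ has a $3$-net.

\begin{lemma}
\label{lem:net}
If $\A$ has a $3$-net, then $\A=\A(m,m,l)$, with $m\ge2$ and $l\in\{3,4\}$. For $l=3$, the classes are given by $z_i^m=z_j^m$, in suitable orthonormal coordinates.
\end{lemma}

\begin{proof}
We have $l\le4$ by Theorem \ref{thm:c}. Let $H$ and $K$ be in different classes. By \S\ref{ss:proj}, $s_H$ exchanges $K$ with the third hyperplane through $H\cap K$. Hence $s_H$ has order $2$, it exchanges the two classes not containing $H$, and $c(H,K)=\frac14$ by \eqref{eq:local}. In particular, each class has $n/3$ members.

{\bf Case} $l=3$. Put $m=n/3$. By Lemma \ref{lem:local} and \eqref{eq:schur}, the number of flats contained in a given $H\in\A$ is
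\[
\sum_{K\ne H}\bigl(1-2c(H,K)\bigr)=(n-1)-2(m-1)=m+1 .
\]
The other two classes cut out exactly $m$ of them, so the whole class of $H$ passes through the remaining one. Thus the classes are $\A_{X_1},\A_{X_2},\A_{X_3}$, for three flats $X_i$, which are lines in $\C^3$. By \eqref{eq:local} and \eqref{eq:schur}, $\sum_iP_{X_i}=2I$, that is, $\sum_i(I-P_{X_i})=I$. So the $X_i$ are mutually orthogonal. Each reflection fixes one of them and exchanges the other two, and Lemma \ref{lem:mono} applies.

{\bf Case} $l=4$. Choose distinct $H,H'$ in the same class, with $c(H,H')\ne0$ if any such pair exists, and choose $K$ in another class. Then $Y=H\cap H'\cap K$ is a line. The reflections fixing $Y$ pointwise generate a group with arrangement $\A_Y$, which has rank $3$ and inherits the net. By the first case, there are orthonormal coordinates in which $Y$ is the fourth axis and the classes of $\A_Y$ are given by $z_i^m=z_j^m$, $1\le i<j\le3$.

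Let $L\in\A\setminus\A_Y$, and let $v$ span $L^\perp$, with $\|v\|^2=2$. Then $v_4\ne0$. By symmetry, we may assume that $L$ is in the class of $z_1=z_2$. The relation $c=\frac14$ with the other two classes reads
\[
|v_1-\zeta v_3|=|v_2-\zeta v_3|=1\qquad(\zeta\in\mu_m).
\]
Here $v_3\ne0$, for otherwise $|v_1|=|v_2|=1$ and $v_4=0$. If $m\ge3$, then $v_1$ and $v_2$ are equidistant from the vertices of the regular polygon $\mu_mv_3$, so $v_1=v_2=0$. If $m=2$, then $c(H,H')=0$, so by our choice any two root lines of one class are orthogonal. This gives $v_1\pm v_2=0$, and again $v_1=v_2=0$.

It follows that $|v_3|=|v_4|=1$. Hence every reflection in $G$ exchanges two axes and fixes the other two, and we conclude by Lemma \ref{lem:mono}.
\end{proof}

\subsection{The prime $3$: larger flats}

If $p=3$ and some mixed flat has multiplicity greater than $3$, then $l=3$, by Theorem \ref{thm:c} and Lemma \ref{lem:equal}. Such a flat supplies the axes directly.

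\begin{lemma}
\label{lem:big}
Let $G$ be irreducible, with $l=3$, and let $X$ be a flat whose multiplicity $\nu\ge6$ is divisible by $3$. Then the $G$-orbit of $X$ consists of three orthogonal lines.
\end{lemma}

\begin{proof}
The orbit spans $V$, so we need only show that its members are mutually orthogonal. The reflections in $\A_X$ generate a group $W$ that fixes $X$ pointwise; we describe its elements by their action on $X^\perp=\C^2$. It induces a finite rotation group $\overline W$ of the sphere $\PP(X^\perp)$, on which angles between lines are doubled. Call a point of the sphere a {\em pole} if its stabilizer in $\overline W$ is non-trivial. The $\nu$ root lines form an invariant set $\Sigma$ of poles, whose stabilizers generate $\overline W$.

A cyclic group has only two poles. The tetrahedral group has orbits of $4$, $4$ and $6$ poles, and the stabilizers of the last six do not generate it. As $3\mid\nu$, both are excluded.

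If $\overline W$ is octahedral or icosahedral, the image of $[W,W]\subset SU(2)$ contains rotations of orders $2$ and $3$. So $[W,W]$ contains $-1$, the square of a lift of the first, and then an element of order $6$.

If $\overline W$ is dihedral, $\Sigma$ consists of a regular $q$-gon of two-fold poles on a great circle, and possibly the two ends of the perpendicular axis. The reflections at two adjacent vertices have a product with eigenvalues $\exp(\pm2\pi\ii/q)$. Since $q\in\{\nu,\nu-2\}$, either $q\ge6$ or $(q,\nu)=(4,6)$. Altogether, two cases remain.

{\bf Case 1.} Some $g\in W$ has eigenvalues $\exp(\pm2\pi\ii/q)$, with $q\ge6$. Let $X'\ne X$ be a line of the orbit making the least angle with $X$. Let $\gamma<1$ be the cosine of this angle, and $y\in X'$ a unit vector. Then
\[
\operatorname{Re}\langle gy,y\rangle=\gamma^2+(1-\gamma^2)\cos\frac{2\pi}q\ \ge\ \frac{1+\gamma^2}2\ >\ \gamma .
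\]
By transitivity, no two distinct lines of the orbit are this close, so $gX'=X'$. But the eigenlines of $g$ other than $X$ lie in $X^\perp$. Hence $\gamma=0$.

{\bf Case 2.} $\Sigma$ is the vertex set of a regular octahedron. The reflections in $\A_X$ then have order $2$ or $4$, so $W$ contains six reflections of order $2$. In a suitable basis these are the Pauli matrices $\pm\sigma_1,\pm\sigma_2,\pm\sigma_3$. The element $\sigma_1\sigma_2\sigma_3$ acts as $\ii$ on $X^\perp$. For any other line $X'$ of the orbit, it therefore acts on the sphere $\PP(X+X')$ as a quarter turn about $X$, and one of its conjugates acts as a quarter turn about $X'$. Two four-fold axes of a finite rotation group are equal or perpendicular. So all cosines between lines of the orbit lie in $\{0,1/\sqrt2,1\}$.

Suppose that $1/\sqrt2$ occurs. Some line of the orbit is then spanned by $y=(x+u)/\sqrt2$, with unit vectors $x\in X$ and $u\in X^\perp$. For $w=\pm\sigma_j$, we get two cosines $\langle wy,y\rangle=\frac12(1\pm\langle\sigma_ju,u\rangle)$ with sum $1$. They must be $0$ and $1$, so $u$ is an eigenvector of every $\sigma_j$. This is impossible, since the $\sigma_j$ anticommute.
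\end{proof}

\section{Cocycles and pencils}
\label{sec:pencils}

In this section we finish both proofs. By Theorem \ref{thm:c} and Lemmas \ref{lem:mono}--\ref{lem:big}, a reflection arrangement of rank at least $3$ with $\beta_3\ne0$ is $\A(m,m,3)$, $\A(m,1,3)$ or $\A(m,m,4)$. In view of \eqref{eq:bound}, we only have to bound $\beta_p$ from above and $e_p$ from below.

\subsection{Upper bounds for $\beta_3$}
\label{ss:upper}

{\bf Case} $\A(m,m,3)$. Let $\eta_{ij}(\zeta)$ be the value of a cocycle on $z_i=\zeta z_j$. The triple flats give $\eta_{12}(\zeta)+\eta_{23}(\xi)+\eta_{13}(\zeta\xi)=0$. Under the two linear conditions $\eta_{12}(1)=\eta_{23}(1)=0$, this says that $\eta_{12}=\eta_{23}=-\eta_{13}$ is a homomorphism $\mu_m\to\FF_3$. Hence $\beta_3\le1+\dim\Hom(\mu_m,\FF_3)$, which is $2$ if $3\mid m$ and $1$ otherwise.

{\bf Cases} $\A(m,1,3)$ and $\A(m,m,4)$. Divide the hyperplanes into three sets, defined by $z_i(z_j^m-z_{j'}^m)$, respectively $(z_i^m-z_4^m)(z_j^m-z_{j'}^m)$, where $\{i,j,j'\}=\{1,2,3\}$. Two hyperplanes with no variable in common meet in a flat of multiplicity $2$, so a cocycle is constant on each set. The triple flat $z_1=z_2=z_3$ shows that the three values have sum zero. Hence $\beta_3\le1$. In $\A(m,1,3)$, the flat $z_1=z_2=0$ has multiplicity $m+2$ and lies on hyperplanes from all three sets, so $\beta_3=0$ unless $m\equiv1\pmod3$.

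\subsection{Lower bounds for $e_p$}
\label{ss:lower}

The Milnor fiber $C$ of $r\ge2$ lines in $\C^2$ is a connected $\mu_r$-cover of $\PP^1$ minus $r$ points, which is homotopy equivalent to a wedge of $r-1$ circles. So each non-trivial character of $\mu_r$ occurs $r-2$ times in $H^1(C,\C)$. Recall also that a dominant morphism of smooth connected complex varieties is injective on $H^1(-,\C)$, since the image of the fundamental group has finite index. The variety $F$ is smooth, and it is connected because $Q$ is reduced.

Suppose that $Q=u_1\cdots u_r$, where the $u_i$ are pairwise non-proportional regular functions on $M$, homogeneous of degree $n/r$, that span a $2$-dimensional vector space. Then $f=(u_1,u_2)$ maps $F$ to such a curve $C$. This map commutes with the monodromies, and it is dominant because $u_1/u_2$ is non-constant. Therefore
\[
e_p(\A)\ge r-2\quad\text{for all primes }p\mid r .
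\]
The defining polynomial of the Hessian arrangement is already in this form, with $r=4$, so $e_2\ge2$. In the other cases we take $r=3$, and let $u_1,u_2,u_3$ arise by cyclic permutation of $z_1,z_2,z_3$ from
\[
\begin{array}{ll}
z_1^m-z_2^m & \text{for }\A(m,m,3),\\[3pt]
(z_1^m-z_2^m)(z_3^m-z_4^m) & \text{for }\A(m,m,4),\\[3pt]
(z_1^m-z_2^m)\,z_3^m/(z_1z_2z_3)^{a} & \text{for }\A(m,1,3),\ m=3a+1.
\end{array}
\]
Each time, $u_1+u_2+u_3=0$ and $u_1u_2u_3$ is a reduced defining polynomial. Thus $e_3\ge1$.

For $\A(3a,3a,3)$ there is a second factorization. With $(x,y,z)=(z_1^a,z_2^a,z_3^a)$, the same polynomial $Q=(x^3-y^3)(y^3-z^3)(z^3-x^3)$ is the product of the three functions
\[
(x-ty)(y-tz)(z-tx)=t^2B-tA\qquad(t\in\mu_3),
\]
where $A=x^2y+y^2z+z^2x$ and $B=xy^2+yz^2+zx^2$. These also have sum zero, and they give a second map $f'\colon F\to C$. The functions $\varphi=(x^3-y^3)/(y^3-z^3)$ and $\psi=A/B$ are algebraically independent: at a general point $(0,y,1)$ we have $\partial_x\varphi=0$, $\partial_y\varphi\ne0$ and $\partial_x\psi=(1-y^3)/y\ne0$. So $(f,f')\colon F\to C\times C$ is dominant, and $H^1(C,\C)\oplus H^1(C,\C)$ embeds equivariantly in $H^1(F,\C)$. Hence $e_3\ge2$.

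\subsection{Proof of Theorems \ref{thm:a} and \ref{thm:b}}

Let $\A$ have rank at least $3$. If the pair $(\A,p)$ is not listed in Theorem \ref{thm:b}, then $\beta_p(\A)=0$. This follows from Theorem \ref{thm:c} for $p>3$, from Lemma \ref{lem:hesse} for $p=2$, and from Section \ref{sec:cases} and \S\ref{ss:upper} for $p=3$. By \eqref{eq:bound}, $e_p(\A)=0$ as well.

If the pair is listed, with value $\delta$, then $\beta_p(\A)\le\delta$ by Lemma \ref{lem:hesse} or \S\ref{ss:upper}, and $e_p(\A)\ge\delta$ by \S\ref{ss:lower}. By \eqref{eq:bound}, both numbers equal $\delta$.

In particular, Lemma \ref{lem:hesse} applies to the Hessian arrangement and provides its $4$-net. Conversely, given a $4$-net on $\A$, the indicator function of the union of two classes is a non-constant mod $2$ cocycle, so $\A$ is the Hessian arrangement. This proves Theorem \ref{thm:b}, and Theorem \ref{thm:a} in rank at least $3$.

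Finally, let the rank be at most $2$. If $p\nmid n$, all cocycles are constant by \eqref{eq:cocycle}, and $e_p(\A)=\beta_p(\A)=0$. If $p\mid n$, then \eqref{eq:cocycle} is the single equation $\sum\eta_H=0$, so $\beta_p(\A)=n-2$. Here $F$ is the curve $C$ of \S\ref{ss:lower}, with $r=n$, so $e_p(\A)=n-2$ too. \hfill$\Box$

\end{document}
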